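# Scalarization threshold of rotating neutron stars beyond the conformal limit: a sharp bound for any causal equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** If the ratio $x=p_c/\epsilon_c$ of central pressure to central energy density of a neutron star exceeds $1/3$, the star is tachyonically unstable in scalar-tensor theories whose coupling $\beta$ exceeds a positive threshold $\beta_{\rm cr}$. This threshold has so far been computed one star at a time. We prove that $\beta_{\rm cr}\le 6(1+x)/(3x-1)^2$ for every causal equation of state and every rate of uniform rotation, provided the shear due to frame dragging obeys an explicit inequality. Otherwise the bound holds with an explicit extra factor. Both terms of the bound that diverge as $x\to1/3$ are optimal. We also find the exact leading behavior of $\beta_{\rm cr}$ in that limit for arbitrarily fast rotation. It shows that rotation lowers the threshold at fixed central pressure whenever the trace of the energy-momentum tensor crosses zero transversally for the first time.

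## I. INTRODUCTION

Matter in the core of a neutron star (NS) may be so stiff that the density average of its squared sound speed,

$$x\equiv\langle c_s^2\rangle=p_c/\epsilon_c ,$$

exceeds the conformal value $1/3$ [1]. The central trace anomaly $\Delta_c=1/3-x$ [2] is then negative, and the trace $T=3p-\epsilon$ of the energy-momentum tensor is positive in the core. For many equations of state (EOSs) this happens in the most compact stable stars [3].

Such stars probe a distinct sector of scalar-tensor gravity. A scalar perturbation of a general relativistic (GR) star has effective squared mass $-4\pi\beta T$, where $\beta$ is the quadratic scalar-matter coupling. For $\beta<0$ this leads to the familiar instability behind spontaneous scalarization [4,5]. A core with $T>0$ extends the instability to $\beta>0$ [6], and the outcome is collapse or scalarization, depending on the nonlinear coupling [7–9].

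The positive threshold $\beta_{\rm cr}$ has been computed for static NSs [6,8] and, recently, for static quark stars by Kiorpelidi and Mann [10], who also derived its infinite-pressure limit. Rapid rotation was treated for $\beta<0$ in Ref. [11] and for $\beta>0$ by Mendes, Sodré and Falciano [12]. The latter authors evolved axisymmetric perturbations of stars with the SLY9 EOS. They found that $\beta_{\rm cr}$ diverges as $x\to1/3$, and that rotation lowers it slightly at fixed central pressure. They regarded the second effect as possibly specific to their case, and left nonaxisymmetric modes open. We know of no earlier formula that bounds $\beta_{\rm cr}$ from above for a general EOS, even without rotation.

The purpose of this work is to replace these case studies with theorems. The main one gives, under a mild condition on frame dragging,

$$\beta_{\rm cr}\le\frac{6(1+x)}{(3x-1)^2}=\frac{8}{9\Delta_c^2}+\frac{2}{3|\Delta_c|}. \tag{1}$$

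Neither coefficient can be reduced. The full statement, Eq. (10), improves on Eq. (1) when the sound speed is subluminal or the star rotates, and it comes with a lower bound on the growth rate.

Our method adapts the gradient estimates of Li and Yau [13,14], in which the Bochner identity is applied to the logarithm of a positive solution of a Schrödinger equation. What is specific to stars is the use of the pressure as a comparison potential. Causality and the Raychaudhuri equation then control its Laplacian, and the fluid vorticity cancels a negative term caused by the Lorentzian signature. The limit $x\to1/3$ is treated with the standard harmonic approximation [15].

Section II collects the properties of the background that we need. Section III proves the bound, establishes its optimality, and determines the effect of rotation near $x=1/3$. Section IV concludes, and an algebraic lemma is proved in the Appendix. We set $c=G=1$.

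## II. ROTATING STARS WITH $\langle c_s^2\rangle>1/3$

### A. Basic definitions

We consider asymptotically flat, horizonless solutions of Einstein's equations on $\mathbb R\times\mathbb R^3$, with line element

$$ds^2=-N^2dt^2+X^2(d\varphi-\omega\,dt)^2+e^{2\alpha}(d\bar r^2+\bar r^2d\theta^2).$$

The source is a compactly supported, barotropic perfect fluid with four-velocity $u\propto\partial_t+\Omega\,\partial_\varphi$ and constant $\Omega$. A subscript $c$ refers to a point of maximum pressure, which we call the center. We write

$$w=\epsilon+p,\qquad T_c=3p_c-\epsilon_c>0,\qquad \mathcal C=4\pi(\epsilon_c+3p_c).$$

In terms of $h=\int dp/w$, the fluid acceleration is $a_\mu=-\nabla_\mu h$.

The EOS is causal: $\epsilon\ge p\ge0$, and $\epsilon-p$ is a nondecreasing function of $p$. In vacuum $\epsilon=p=0$. We allow finitely many density jumps, including one at the surface, provided $a_\mu\neq0$ on them. The metric has the regularity appropriate to a bounded, piecewise Hölder density. That is, it is locally $W^{2,q}$ for all finite $q$, and has Hölder continuous second derivatives away from the jumps.

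Let $\kappa$ be the smallest number such that

$$T\ge T_c-\kappa\,(p_c-p) \tag{2}$$

throughout spacetime. If $c_{\max}$ is the largest sound speed in the star, then $\kappa\le3-c_{\max}^{-2}\le2$. In vacuum, Eq. (2) gives $T_c\le\kappa p_c$.

Rotation enters through two scalars. The first is the fluid vorticity $\varpi$, normalized to equal $|\Omega|$ in the Newtonian limit. The second is the shear of the zero-angular-momentum observers (ZAMOs),

$$\sigma=\frac{X|\nabla\omega|}{2N}.$$

We denote by $\varpi_{\min}$ the infimum of $\varpi$ over the star, and by $\sigma_{\max}$ the supremum of $\sigma$ over spacetime.

### B. The pressure and the Hessian of a symmetric function

Rigid rotation has no shear or expansion, so the Raychaudhuri equation reads

$$\Box h=2\varpi^2-4\pi(\epsilon+3p). \tag{3}$$

Causality gives $d\ln w/dh\ge2$. Hence, near an interior point with values $p_0,w_0,h_0$ that is not on a jump,

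$$p\ge\tilde p\equiv p_0+\tfrac12w_0\big(e^{2(h-h_0)}-1\big).$$

At that point $p$ and $\tilde p$ have the same value and gradient, and

$$\Box\tilde p=w\,[\,2a^2+2\varpi^2-4\pi(\epsilon+3p)\,]. \tag{4}$$

At a point where $\epsilon=p=0$ we take $\tilde p\equiv0$, which has the same properties.

Next, let $f$ be stationary and axisymmetric, and set

$$y=|\nabla f|,\qquad H_{\mu\nu}=\nabla_\mu\nabla_\nu f,\qquad Q=\Box f,\qquad A=a^\mu\nabla_\mu f.$$

The gradient of $f$ is orthogonal to the four-velocity $v$ of either the fluid or the ZAMOs, so $H_{\mu\nu}v^\nu=-(\nabla_\mu v^\nu)\nabla_\nu f$. Choose an orthonormal frame with $e_0=v$ and $e_1=\nabla f/y$.

For the fluid, $H_{00}=-A$ and $\sum_iH_{0i}^2\le\varpi^2y^2$. For the ZAMOs, which have no vorticity or expansion, $\sum_iH_{0i}^2\le\sigma^2y^2$. Now

$$H^2\equiv H_{\mu\nu}H^{\mu\nu}=H_{00}^2-2\sum_iH_{0i}^2+\sum_{ij}H_{ij}^2,\qquad Q=-H_{00}+\sum_iH_{ii}.$$

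The Cauchy–Schwarz inequality therefore gives, in the two frames,

$$H^2\ge A^2+H_{11}^2+\tfrac12(Q-A-H_{11})^2-2\varpi^2y^2, \tag{5}$$

$$H^2\ge H_{11}^2+\tfrac13(Q-H_{11})^2-2\sigma^2y^2\ge\tfrac14Q^2-2\sigma^2y^2. \tag{6}$$

Equation (5) holds inside the star, and Eq. (6) holds in vacuum as well. Finally, the Bochner identity and Einstein's equations give

$$\Box y^2=2H^2+2\nabla f\cdot\nabla Q+8\pi(\epsilon-p)\,y^2. \tag{7}$$

## III. IMPLICATIONS FOR SCALAR-TENSOR THEORIES

### A. Framework

We take a massless scalar whose conformal coupling to matter is $1+\beta\phi^2/2+\dots$, with $\beta>0$. Linear scalar perturbations of a GR star decouple from the others and obey [5]

$$\Box\,\delta\phi=-4\pi\beta T\,\delta\phi .$$

For axisymmetric $\psi$, with $dV=\sqrt{-g}\,d^3x$, define

$$E_\beta[\psi]=\int\big(|\nabla\psi|^2-4\pi\beta T\psi^2\big)\,dV. \tag{8}$$

Axisymmetric perturbations evolve under the self-adjoint operator associated with $E_\beta$ on $L^2(N^{-2}dV)$, whose essential spectrum is $[0,\infty)$. A mode growing as $e^{t/\tau}$ thus exists exactly when $E_\beta$ takes negative values, and the fastest one has

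$$\tau^{-2}=-\inf_\psi\frac{E_\beta[\psi]}{\int N^{-2}\psi^2\,dV}. \tag{9}$$

Since $E_\beta$ is affine in $\beta$ and $E_0\ge0$, this happens precisely for $\beta$ above a threshold $\beta_{\rm cr}$.

A standard energy argument shows that no other mode sets in earlier if the star has no ergoregion. Consider a square-integrable mode $\psi\,e^{im\varphi-i\lambda t}$. Multiplying its equation by the complex conjugate mode and integrating gives

$$I_0\lambda^2-2mI_1\lambda=E_\beta[{\rm Re}\,\psi]+E_\beta[{\rm Im}\,\psi]+m^2\!\int\!\Big(\frac1{X^2}-\frac{\omega^2}{N^2}\Big)|\psi|^2dV,$$

where $I_j=\int\omega^jN^{-2}|\psi|^2dV$. Without an ergoregion, $N^2\ge X^2\omega^2$. The right side is then nonnegative for $\beta\le\beta_{\rm cr}$, which forces $\lambda$ to be real. The results below concern $\beta_{\rm cr}$ itself and do not need this assumption.

### B. An upper bound on the critical coupling

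Define

$$\gamma=\frac{8\pi w_c}{\mathcal C}=\frac{2(1+x)}{1+3x}\in\Big[1,\frac43\Big),$$

$$\eta=\min\Big\{\frac{2\varpi_{\min}^2}{\mathcal C},\ \frac1{15},\ \frac{1-x}4\Big\},\qquad \Theta=\max\Big\{1,\ \frac{60\,\sigma_{\max}^2}{\mathcal C}-2\Big\}.$$

**Theorem 1.** *Every star of Sec. II A satisfies*

$$\beta_{\rm cr}\le\bar\beta\equiv\frac{\Theta}{1+\eta}\,\frac{3(1+x)\,[\kappa(1+3x)-2(3x-1)]}{2(3x-1)^2}. \tag{10}$$

*For $\beta>\bar\beta$ there is an axisymmetric mode with*

$$\tau^{-2}\ge N_{\min}^2\,(4\pi\beta T_c-Q_0)>0, \tag{11}$$

*where $N_{\min}=\inf N$ and $Q_0$ is the positive root of*

$$(1+\eta)\,Q_0^2=\tfrac32\,\Theta\,\mathcal C B,\qquad B\equiv4\pi\beta\kappa w_c-\gamma Q_0. \tag{12}$$

Since $\kappa\le2$ and $\eta\ge0$, Eq. (10) implies Eq. (1) whenever $\Theta=1$, that is, whenever

$$\sigma_{\max}^2\le\frac\pi5(\epsilon_c+3p_c). \tag{13}$$

*Proof. Step 1: a comparison potential.* By Eq. (12), the condition $\beta>\bar\beta$ is equivalent to $4\pi\beta T_c>Q_0$. Choose $\delta>0$ such that $\mu\equiv4\pi\beta T_c-(1+\delta)Q_0>0$, and set

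$$\xi=\frac{p_c-p}{w_c},\qquad U=(1+\delta)Q_0-(B+\gamma Q_0)\,\xi .$$

Equation (2) says that $4\pi\beta T\ge U+\mu$. It suffices to show that $\int(|\nabla\psi|^2-U\psi^2)\,dV$ is negative for some compactly supported axisymmetric $\psi$. Equation (9) then gives $\tau^{-2}\ge\mu N_{\min}^2$, and we let $\delta\to0$.

Suppose instead that this form is nonnegative. Then $\Box\psi+U\psi=0$ has a positive, stationary, axisymmetric solution on all of space. This is the usual construction [16]: solve on growing balls with boundary value one, normalize at the center, and pass to the limit with Harnack's inequality.

Put $f=-\ln\psi$ and $P=y^2-B\xi$. Then

$$Q=y^2+U=P+Q_0(1+\delta-\gamma\xi). \tag{14}$$

Note that $P\ge0$ at the center, and that $\gamma\xi\le\gamma p_c/w_c\le1/2$ everywhere.

*Step 2: $P$ attains its maximum, away from the jumps.* Harnack's inequality and interior estimates on unit balls show that $y$ is bounded. Outside the star, Eqs. (6), (7) and (14) give

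$$\Box P-2\nabla f\cdot\nabla P\ge\tfrac12Q^2-4\sigma^2y^2,$$

with $Q\ge Q_0/2$ wherever $P\ge0$.

If $\sup P$ were not attained, it would be positive, and the maximizers of $P-\varepsilon(1+\bar r^2)^{1/2}$ would escape to infinity as $\varepsilon\to0$. Along them $P\to\sup P$, $\nabla P\to0$, $\limsup\Box P\le0$ and $\sigma\to0$. This contradicts the last inequality.

Since $U$ is Lipschitz, $\psi$ is locally $W^{3,q}$ and $y^2$ is $C^1$. Across a density jump, $p(h)$ has a convex kink and $\nabla h\ne0$. So $P$ has a convex kink there too, and cannot have a maximum.

*Step 3: the equations at the maximum.* At the maximum point define

$$r=\frac w{w_c},\quad k=\frac{\epsilon+3p}{\epsilon_c+3p_c},\quad s=\frac PB\ge0,\quad Y=\frac{y^2}B=\xi+s,\quad q=\frac Q{Q_0},$$

$$\rho=r+2Y,\qquad F=k\rho-2\gamma rY .$$

From $Q_0\le4\pi\beta T_c\le4\pi\beta\kappa p_c$ we get

$$\frac B{Q_0}\ge\frac{w_c}{p_c}-\gamma=1+\frac{(1-x)(1+2x)}{x(1+3x)}\ge1+\tfrac34(1-x)\ge1+3\eta .$$

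Equation (14) then gives

$$q\ge q_0+3\eta s+\delta,\qquad q_0\equiv1-\gamma\xi+s. \tag{15}$$

Replace $p$ by $\tilde p$ in $P$. The resulting function $\tilde P\le P$ is $C^2$ and has a local maximum at the same point. Hence $\nabla P=0$ and $\Box\tilde P\le0$ there.

We combine Eqs. (4), (7) and (14), using $\nabla\xi=r\,a$ and $\epsilon-p=(\epsilon_c+3p_c)(\gamma r-k)$. The result is

$$\Box\tilde P=2H^2-2\gamma Q_0\,rA+2Br\,a^2+2Br\varpi^2-B\,\mathcal CF. \tag{16}$$

For $y>0$, the $e_1$ component of $\nabla P=0$ is $2yH_{11}=Br\,a_1$. It follows that

$$rA=2YH_{11},\qquad 2Br\,a^2\ge8YH_{11}^2/r . \tag{17}$$

If $r=0$, it gives $H_{11}=0$ instead. We now show that $\Box\tilde P>0$, in two cases.

*Step 4: the case $r\ge2Y$.* Here the point is inside the star, and we use Eq. (5). Put $Z=A+H_{11}$ and $\zeta=2\gamma rY/\rho$. By Eq. (17), the terms of Eq. (16) that contain neither $\varpi$ nor $F$ are at least

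$$2Z^2+(Q-Z)^2-2Q_0\zeta Z\ \ge\ \tfrac13Q_0^2K_1,\qquad K_1\equiv2q^2-2q\zeta-\zeta^2 .$$

The last step minimizes over $Z$. If $y=0$, then $Y=\zeta=0$, and the same lower bound follows directly from $H^2\ge Q^2/3$.

The vorticity terms add up to

$$2B\varpi^2(r-2Y)\ge B\,\mathcal C\,\eta\,(r-2Y).$$

Eliminating $B\,\mathcal C$ with Eq. (12), we obtain

$$\frac{3\Theta}{Q_0^2}\,\Box\tilde P\ge\Theta K_1-2F-2\eta\,(F-r+2Y).$$

By part (a) of the lemma in the Appendix, the right side is at least $4\delta/3>0$.

*Step 5: the case $r<2Y$.* This case includes vacuum. We use Eq. (6) and discard the term $2Br\varpi^2\ge0$. By Eq. (17), the terms that contain neither $\sigma$ nor $F$ are at least

$$\tfrac23Q^2-\tfrac43(Q+3\gamma Q_0Y)H_{11}+\tfrac83\Big(1+\frac{3Y}r\Big)H_{11}^2\ \ge\ \tfrac13Q_0^2K_2,$$

$$K_2\equiv2q^2-\frac{r\,(q+3\gamma Y)^2}{2(r+3Y)} .$$

The final bound also holds for $r=0$, where $H_{11}=0$. Since $\sigma^2/\mathcal C\le(\Theta+2)/60$ and $1+\eta\le16/15$, we find

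$$\frac{3\Theta}{Q_0^2}\,\Box\tilde P\ge\Theta K_2-2(1+\eta)F-\frac{32}{225}(\Theta+2)\,Y .$$

By part (b) of the lemma, the right side is at least

$$Y\Big[\Big(\frac12-\frac{32}{75}\Big)+(\Theta-1)\Big(\frac16-\frac{32}{225}\Big)\Big]>0 .$$

Both cases contradict $\Box\tilde P\le0$. ∎

Condition (13) is automatic for static stars, and an estimate suggests that it is mild for rotating NSs. To first order in the spin, Hartle's equation [17] gives $\sigma=3J(R)\sin\theta/R^3$, where $J(R)$ is the angular momentum inside areal radius $R$. With $M=2.5M_\odot$, $J=0.7M^2$ and $R=12$ km, this yields $\sigma^2\approx3\times10^{-4}\,{\rm km}^{-2}$.

For SLY9, $T$ changes sign at $p\approx0.53\times10^{15}\,{\rm g/cm^3}$ [12], so the right side of Eq. (13) is about $1.5\times10^{-3}\,{\rm km}^{-2}$ or more. This estimate is not a proof of Eq. (13), and Theorem 1 does not depend on it.

### C. Optimality and comparison with known thresholds

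**Theorem 2.** *Consider a causal EOS that equals $\epsilon=p+\epsilon_0$ near $p_*=\epsilon_0/2$ and has $T\le0$ for $p\le p_*$. As $p_c\downarrow p_*$, its static stars satisfy*

$$\beta_{\rm cr}=\frac{6(1+x)}{(3x-1)^2}+O(1).$$

*Proof.* Here $\kappa=2$, $\eta=0$ and $\Theta=1$, and the upper bound is Theorem 1. For the lower bound, let $V$ be a compactly supported Lipschitz radial vector field. Expanding $\int|\nabla\psi+V\psi|^2dV\ge0$ shows that $E_\beta\ge0$ if

$$\nabla_\mu V^\mu-|V|^2\ge4\pi\beta T. \tag{18}$$

Let $l$ be proper radial distance and $M(R)$ the mass function. The equations of stellar structure give

$$\frac{da}{dl}+a^2=4\pi(\epsilon+3p)-\frac{2M(R)}{R^3}-8\pi p .$$

In the core, $\epsilon=\epsilon_c-w_c\xi$, $p=p_c-w_c\xi$ and $d\xi/dl=(1-2\xi)a$. The solution is analytic in $R^2$, uniformly in $p_c$, so

$$\frac{M(R)}{R^3}=\frac{4\pi}3\Big(\epsilon_c-\frac35w_c\xi\Big)+O(\xi^2).$$

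The right side of the structure equation is therefore $\mathcal C(\frac13-\frac45\gamma\xi)+O(\xi^2)$, and

$$a^2=\tfrac23\,\mathcal C\,\xi\,\big[1-\tfrac65\gamma\xi+O(\xi^2)\big].$$

Let $e$ be the outward unit radial vector. Using $\nabla_\mu a^\mu=\mathcal C(1-2\gamma\xi)$ and Eq. (12), we find

$$\nabla_\mu\big(\sqrt{B\xi}\,e^\mu\big)=Q_0\,[1-\gamma\xi+O(\xi^2)].$$

Fix a small $\xi_1>0$. Take $V=(1-\xi^2/\xi_1^2)\sqrt{B\xi}\,e$ for $\xi<\xi_1$, and $V=0$ elsewhere. For $p_c$ close to $p_*$ we have $T\le0$ where $\xi\ge\xi_1$, so Eq. (18) holds there.

For $\xi<\xi_1$, with constants $b_1,b_2$ independent of $p_c$ and $\beta$,

$$\nabla_\mu V^\mu-|V|^2-4\pi\beta T\ \ge\ Q_0-4\pi\beta T_c-b_1Q_0\xi^2+\frac{B\xi^3}{\xi_1^2}\ \ge\ Q_0\Big(1-\frac{b_2Q_0^2}{B^2}\Big)-4\pi\beta T_c .$$

By Eq. (12), $Q_0^2/B^2=O(1/\beta)$. The ratio $Q_0/(4\pi\beta T_c)$ equals one at $\beta=\bar\beta$, and its logarithmic derivative with respect to $\beta$ tends to $-1/2$ for large $\beta$. Equation (18) therefore holds at $\beta=\bar\beta-b_0$, for a sufficiently large constant $b_0$. ∎

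Hence both coefficients in Eq. (1) are optimal. The bound is also close to published thresholds well away from $x=1/3$, as the table shows. Its last two columns follow by substituting published stellar parameters into our formulas.

| Static star | $x$ | $\kappa$ | Published $\beta_{\rm cr}$ | Eq. (10) | Eq. (1) |
|---|---|---|---|---|---|
| Polytrope of Ref. [8] | 0.4244 | 1.881 | 100 | 107 | 114 |
| $\epsilon=p+\epsilon_0$, maximum mass [10] | 0.670 | 2 | 8.42 | 9.80 | 9.80 |

The first star has adiabatic index 3 and central ratio of pressure to rest-mass density $0.005\times10.38^2$. The second has $p_c=2.034\,\epsilon_0$ [18].

### D. The effect of rotation at fixed central pressure

We now consider a general EOS near the pressure $p_*$ at which $T$ first vanishes. Assume that $T<0$ for $0<p<p_*$, that $\epsilon(p)$ is $C^1$ near $p_*$, and that the sound speed $c_*$ at $p_*$ obeys $c_*^2>1/3$.

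Take a sequence of stars with $p_c\downarrow p_*$ that approaches a limiting star with any angular velocity. Precisely, the pressure converges uniformly, and the metric and $h$ converge in $C^2$ near the center. We assume that the limiting pressure has a single, nondegenerate maximum, located on the axis.

Let $\nu_\perp^2,\nu_\perp^2,\nu_z^2$ be the eigenvalues of the spatial Hessian of $-h$ at that point, and let $\varpi_c$ be the vorticity there. Condition (13) is not required.

**Theorem 3.** *Along such a sequence,*

$$\lim\,(3x-1)^2\beta_{\rm cr}=4\,(3-c_*^{-2})\left[1-\frac{\varpi_c^2}{12\pi p_*}-\frac{(\nu_z-\nu_\perp)^2}{36\pi p_*}\right]. \tag{19}$$

*The bracket equals one for static stars, and is strictly smaller than one if the limiting star rotates. In the latter case, for $p_c$ close enough to $p_*$, the rotating star has a strictly lower threshold than the static star with the same central pressure.*

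*Proof.* Use spatial normal coordinates $z_i$ at the center, aligned with the axis. Define

$$T_h=\frac{dT}{dh}\Big|_{p_*}=4p_*(3-c_*^{-2}),\qquad W=2\pi T_h\,[\nu_\perp^2(z_1^2+z_2^2)+\nu_z^2z_3^2].$$

Given $\varepsilon>0$, there is a fixed ball around the center with the following properties for all sufficiently late members of the sequence:

- The spatial metric is Euclidean, and $N=N_c$, up to factors $1\pm\varepsilon$.
- Inside the ball, $4\pi(T_c-T)=W$ up to factors $1\pm\varepsilon$.
- Outside the ball, $T\le0$.

On $\mathbb R^3$, the ground-state energy of $-\nabla^2+\beta W$ is $\sqrt\beta\,\mathcal E$, where $\mathcal E=\sqrt{2\pi T_h}\,(2\nu_\perp+\nu_z)$. Put $\beta=b/T_c^2$, with $b$ fixed.

For the upper bound, insert the oscillator ground state, cut off inside the ball, into Eq. (8). The cutoff error vanishes as $\beta\to\infty$. So $E_\beta$ eventually takes a negative value if $4\pi\sqrt b>[1+O(\varepsilon)]\,\mathcal E$.

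For the lower bound, discard the nonnegative contribution to $E_\beta$ from outside the ball. On the ball choose smooth functions with $\chi_1^2+\chi_2^2=1$, where $\chi_1$ vanishes near the boundary and $\chi_2$ vanishes near the center. Use the identity

$$|\nabla\psi|^2=\sum_j|\nabla(\chi_j\psi)|^2-\psi^2\sum_j|\nabla\chi_j|^2 .$$

The oscillator bound applies to $\chi_1\psi$, while $W$ is bounded below by a positive constant on the support of $\chi_2$. For large $\beta$, the Euclidean integrals over the ball therefore obey

$$\int(|\nabla\psi|^2+\beta W\psi^2)\ge[\sqrt\beta\,\mathcal E-O(1)]\int\psi^2 .$$

Thus $E_\beta\ge0$ eventually if $4\pi\sqrt b<[1-O(\varepsilon)]\,\mathcal E$. Letting $\varepsilon\to0$ gives

$$\lim T_c^2\beta_{\rm cr}=\frac{T_h}{8\pi}(2\nu_\perp+\nu_z)^2 .$$

At the limiting center, Eq. (3) reads $2\nu_\perp^2+\nu_z^2=24\pi p_*-2\varpi_c^2$. Also,

$$(2\nu_\perp+\nu_z)^2=3(2\nu_\perp^2+\nu_z^2)-2(\nu_z-\nu_\perp)^2 .$$

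Together with $T_c/(3x-1)\to3p_*$, these relations give Eq. (19).

It remains to show that $\varpi_c\neq0$ when $\Omega>0$. On the axis, $\varpi=|\bar\omega|/N$ with $\bar\omega=\Omega-\omega$. The $t\varphi$ field equation [19] is

$$\nabla_\mu\Big(\frac{X^2}{N^2}\nabla^\mu\bar\omega\Big)=16\pi\,\frac{X^2}{N^2}\,w\,(Nu^t)^2\,\bar\omega .$$

Viewed as an equation for an axisymmetric function on $\mathbb R^5$, it is regular on the axis. Since $\bar\omega\to\Omega$ at infinity, the strong maximum principle gives $\bar\omega>0$ everywhere, as is known [20]. ∎

Equation (19) identifies two separate reasons for the lower threshold. Vorticity weakens the effective gravity in the core, which widens the region where $T>0$. Any flattening of the central isobars lowers the threshold further.

For the EOSs of Theorem 2, the comparison is uniform in the spin. For $p_c$ in a fixed interval above $p_*$, Theorems 1 and 2 show that every rotating star obeying Eq. (13) satisfies

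$$\beta_{\rm cr}\le\frac{\beta_{\rm cr}^{\rm static}+b_0}{1+\eta},$$

where $b_0$ depends only on the EOS.

## IV. CONCLUSIONS

The averaged sound speed decides whether a star has a core with positive trace. We have shown that it also limits how large a positive coupling the star can tolerate. By Eq. (1), a uniformly rotating star with a causal EOS that obeys Eq. (13) is unstable whenever

$$\langle c_s^2\rangle>\frac13+\frac{1+\sqrt{1+8\beta}}{3\beta}.$$

The right side is $0.431$ for $\beta=100$ and $0.364$ for $\beta=1000$. An inference of $\langle c_s^2\rangle$, for instance from its approximate relation to the compactness [1,12], can thus be turned into a range of couplings for which the GR star is unstable, with no further modeling of the EOS.

Near the conformal value, the threshold diverges as $(\langle c_s^2\rangle-1/3)^{-2}$, with the coefficient given by Eq. (19). In this regime, the lowering of the threshold by rotation seen for SLY9 in Ref. [12] is a general consequence of the Raychaudhuri equation. For stars without an ergoregion, the axisymmetric threshold is also the onset of the scalar instability among all azimuthal modes.

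Our analysis is linear and is restricted to uniform rotation. We have estimated, but not proved, that realistic stars satisfy Eq. (13). Where it fails, the factor $\Theta$ must be kept. We have also not shown that rotation lowers the threshold at central pressures far above $p_*$.

## APPENDIX: AN ALGEBRAIC LEMMA

We use the notation of Steps 3–5, and set $n=1-r-2\xi$. Causality gives $n\ge0$. The definitions, together with $0\le p\le\epsilon$, give

$$k=1-2\gamma\xi-\tfrac12\gamma n,\qquad \tfrac12\gamma r\le k\le\gamma r,\qquad \rho=1-n+2s .$$

Recall that $1\le\gamma\le4/3$, $\gamma\xi\le1/2$ and $0\le\eta\le1/15$, and that $q$ obeys Eq. (15).

**Lemma.**

*(a) If $r\ge2Y$, then $K_1\ge0$ and $K_1-2F-2\eta(F-r+2Y)\ge4\delta/3$.*

*(b) If $r<2Y$, then $K_2\ge Y/6$ and $K_2-2(1+\eta)F\ge Y/2$.*

*Proof.* Let $b=\gamma\xi+s$, so that $Y\le b\le\gamma Y$. Then

$$q_0=\rho-b+n,\qquad q_0\ge\tfrac12+s\ge\tfrac12\rho\ge Y,\qquad 2q_0-\rho-k=(1+\tfrac12\gamma)\,n .$$

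These relations give the identity

$$2q_0^2-2F=2(b-n)^2+(2+\gamma)\rho n+4\gamma rY. \tag{A1}$$

*(a)* Here $Y\le\rho/4$, so both $b$ and $\zeta$ are at most $\gamma\rho/4\le\rho/3$. In particular $\zeta\le2q_0/3$. For $q\ge q_0$ it follows that $K_1\ge2q^2/9$ and $\partial_qK_1\ge8q_0/3\ge4/3$.

Since $4\gamma rY=2\rho\zeta$, Eq. (A1) gives

$$K_1(q_0)-2F=[\,2b^2+2b\zeta-\zeta^2\,]+n\,[\,(2+\gamma)\rho-4b-2\zeta\,]+2n^2 .$$

The second bracket is at least $(2-\gamma/2)\rho\ge4\rho/3$. The first is concave in $\zeta$, which lies in $[0,2\gamma Y]$. Its values at the two endpoints are

$$2b^2\qquad\text{and}\qquad 2\gamma^2\xi^2+4\gamma(2-\gamma)\xi s+[2-4\gamma(\gamma-1)]s^2 .$$

Both are at least $2\gamma^2\xi^2$. Using Eq. (15), we obtain

$$K_1(q)-2F\ge2\gamma^2\xi^2+\tfrac43\rho n+4\eta s+\tfrac43\delta. \tag{A2}$$

On the other hand, direct substitution gives

$$F-r+2Y=4(1-\gamma)\xi+4\gamma\xi^2+2\gamma\xi n+2(2-\gamma)s-\tfrac12\gamma n(r-2Y)\le4\gamma\xi^2+2\gamma\xi n+2s .$$

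Multiply by $2\eta$ and use $\xi\le\rho/4$. The three resulting terms are bounded by the first three terms on the right of Eq. (A2), which proves (a).

*(b)* Here $r/(r+3Y)\le2/5$ and $3\gamma Y\le4q_0$. So $\partial_qK_2\ge2q>0$ for $q\ge q_0$, and it suffices to take $q=q_0$.

Put $L=r+(1+3\gamma)Y$. Then $q_0+3\gamma Y\le L+n$ and $L\le\frac53(r+3Y)$. Moreover,

$$\frac{L^2}{2(r+3Y)}\le\frac{37}{10}\gamma Y .$$

To see this, note that the difference of the two sides is convex in $(r/Y,\gamma)$, so it suffices to check the corners $(0,1)$, $(0,\frac43)$, $(2,1)$ and $(2,\frac43)$. There the left side divided by $Y$ equals $\frac83$, $\frac{25}6$, $\frac{18}5$ and $\frac{49}{10}$, each below $\frac{37}{10}\gamma$. Consequently,

$$\frac{r(q_0+3\gamma Y)^2}{2(r+3Y)}\le\tfrac{37}{10}\gamma rY+\tfrac53rn+\tfrac15n^2 .$$

Subtracting this from Eq. (A1), and using $Y\le b\le\gamma Y$, gives

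$$K_2-2F\ge2Y^2+\tfrac43Yn+\tfrac3{10}\gamma rY. \tag{A3}$$

Now $1=r+2\xi+n\le4Y+n$, so $2Y^2+\frac43Yn\ge Y/2$. Also $F\le rk\le2\gamma rY$, so $2\eta F\le\frac4{15}\gamma rY$. With Eq. (A3), these prove the second claim of (b).

Finally, $k\ge\gamma r/2$ gives $F\ge\frac12\gamma r(r-2Y)\ge-\frac23Y^2$. Equation (A3) then yields $K_2\ge\frac23Y^2+\frac43Yn\ge Y/6$. ∎
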